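\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title{Intersection Cohomology of Quiver Moduli\\ via Hasse--Schmidt Derivations}
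\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gatto's Schubert derivation extends from the exterior algebra to the shuffle algebra of any quiver. Modulo twisted commutators, it realizes the intersection cohomology of quiver moduli, for every dimension vector and generic stability, as a commutative ring of operators. The same commutators define a flat deformation of this ring, which for Grassmannians is the small quantum cohomology ring.
\end{abstract}

\section{Introduction}

This note shows that the description of Schubert calculus by Hasse--Schmidt derivations is not confined to Grassmannians, nor even to smooth varieties. Here is a first instance. Let $X$ be the moduli space of $2\times2$ matrices of linear forms in four variables, up to row and column operations. The determinant makes $X$ a double cover of the $\PP^9$ of quadric surfaces. It is singular over the pairs of planes, and there is no evident way to multiply two classes of its intersection cohomology $IH^*(X)$. Now let $M$ be the vector space with basis $\ep^1,\ep^2,\ldots$, and let $D_t=\sum_jD_jt^j$ be the \emph{Schubert derivation} of \cite{Ga}, the algebra homomorphism $\bigwedge M\to(\bigwedge M)[[t]]$ with $D_t\ep^m=\sum_j\ep^{m+j}t^j$. One copy of $D_t$ acts on each factor of $\bigwedge^2M\otimes\bigwedge^2M$. On an explicit quotient of this space, their coefficients generate the ring
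\[
\CC[h,\delta]/(\delta^2-h^4,\ \delta h^6),\qquad \deg h=1,\quad \deg\delta=2,
\]
with Hilbert function $1,1,2,2,2,2,2,2,1,1$ (Example~\ref{quadrics}). This ring is $IH^*(X)$, and its multiplication into the top degree is the intersection pairing.

The quotient is suggested by Gatto's theorem \cite[Thm.~2.9]{Ga}, which realizes the (small quantum) cohomology of $G_k(\CC^n)$ as the ring generated by the $D_j$ on a $k$-th exterior power. His module, with his sign $(-1)^{k-1}$ included, is $(\bigwedge^kM)[q]$ modulo the relations
\[
\alpha\wedge\ep^{m+n}=q\,\ep^m\wedge\alpha .
\]
These say $\alpha*\ep^m=q\,\ep^m*\alpha$ in the shuffle algebra of the quiver with two vertices and $n$ parallel arrows. Every quiver $Q$ has a shuffle algebra $(\cH,*)$. Its component $\cH_d$ of dimension vector $d$ is $\bigotimes_i\bigwedge^{d_i}M$, and each vertex gives a Schubert derivation of $\cH$. Given a stability $\theta$ with $\theta(d)=0$, impose on $\cH_d[q]$ one linear normalization and the relations
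\begin{equation}\label{rel}
a*b=\zeta^f\,q^{\theta(f)}\,b*a\qquad(a\in\cH_e,\ b\in\cH_f,\ e+f=d,\ e,f\ne0,\ \theta(f)\ge0),
\end{equation}
where $\zeta$ is a suitable character. By Leibniz's rule the Schubert derivations act on the quotient.

Let $X$ be the moduli space of $\theta$-semistable representations of dimension $d$. Assume that it contains a stable point and that $\theta$ is generic, in the weak sense of \ref{stab}. The main result (Theorem~\ref{main}) is that \emph{at $q=0$ the ring of operators generated by the Schubert derivations is $IH^*(X)$, and the relations \eqref{rel} deform this ring flatly.} The quiver is arbitrary and $d$ may be divisible. In particular $IH^*(X)$ is a commutative ring with explicit generators and relations. Its product is compatible with the action of $H^*(X)$, with the cup product of the stable locus and, for acyclic $Q$, with the intersection pairing. The hypothesis on $\theta$ cannot be dropped: without it no product with these properties need exist (Example~\ref{sharp}).

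For Grassmannians the construction returns both rings of Gatto's theorem, and for all Fano quiver flag varieties the deformed ring is small quantum cohomology (Corollary~\ref{flags}). For singular $X$ it is a candidate for a quantum intersection cohomology ring; no interpretation by Gromov--Witten invariants is claimed there. Coefficients are complex, because $\zeta$ involves roots of unity, and the product may depend on $\zeta$.

Gatto's theorem has been extended to Grassmann bundles \cite{LT}, to equivariant and equivariant quantum cohomology \cite{GS,AN,KV}, and to other minuscule spaces \cite{GM}. Gu and Kalashnikov \cite{GK} gave a presentation of the same kind for Fano quiver flag varieties. All these spaces are smooth. The shuffle algebra is the cohomological Hall algebra of Kontsevich and Soibelman \cite{KS}. Two cases of our statement at $q=0$ were known. If $\theta(f)\neq0$ for all $0<f<d$, then $X$ is smooth and one recovers the tautological presentation of Franzen and Franzen--Reineke \cite{Fr,FR}. If $Q$ is symmetric, every product is a relation, and the statement follows from \cite{FR} and Meinhardt--Reineke \cite{MR}. For other quivers, killing all products with $\theta(f)\ge 0$ gives the Chow ring of the stable locus \cite{FR}, which is in general smaller than $IH^*(X)$. For indivisible $d$, Reineke's small resolutions \cite{Re} also put products on $IH^*(X)$; his construction does not apply to divisible $d$.

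The geometric input here is the PBW theorem of Davison and Meinhardt \cite{DM}; see \cite{JN} for recent work on its shuffle description. Products on intersection cohomology were found for hypertoric varieties by Braden and Proudfoot \cite{BP}, and McBreen and Proudfoot \cite{MP} proposed obtaining them by specializing quantum parameters. The use of a primitive root of unity to isolate PBW generators is modelled on Klyachko's description of Lie elements \cite{Kl}.

\section{Schubert Derivations on Shuffle Algebras}

Let $Q$ be a finite quiver with vertex set $Q_0$; loops and oriented cycles are allowed. For $e,f\in\ZZ^{Q_0}$ put $e\cdot f=\sum_ie_if_i$, and let
\[
\chi(e,f)=e\cdot f-\sum_{i\to j}e_if_j
\]
be the Euler form, the sum being over the arrows. For $d\in\NN^{Q_0}$ set
\[
\Omega=\{(i,r): i\in Q_0,\ 1\le r\le d_i\},\qquad W=\prod_iS_{d_i},\qquad \cH_d=\CC[x_v:v\in\Omega]^W.
\]
Let $\Gamma$ be the quiver on the vertex set $\Omega$ which has, for each arrow $i\to j$ of $Q$, one arrow from every $(i,r)$ to every $(j,s)$. Let $E$ be its set of arrows. For $\rho\colon v\to v'$ put $w_\rho=x_{v'}-x_v$, and for $S\subseteq E$ put $w^S=\prod_{\rho\in S}w_\rho$. A subset $J\subseteq\Omega$ has a \emph{type} in $\NN^{Q_0}$, which counts its elements over each vertex. The sets of arrows entering and leaving $J$ are denoted by $\inn(J)$ and $\out(J)$.

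\begin{definition}
The \emph{shuffle algebra} is $\cH=\bigoplus_d\cH_d$, with the associative product \cite[Thm.~2]{KS} given for $a\in\cH_e$, $b\in\cH_f$, $d=e+f$ by
\begin{equation}\label{shuffle}
a*b=\sum_{\substack{\Omega=I\sqcup J\\ J\text{ of type }f}}a(x_I)\,b(x_J)\,\frac{w^{\inn(J)}}{\Delta_{I,J}},\qquad
\Delta_{I,J}=\prod_{(i,r)\in I,\ (i,s)\in J}(x_{i,s}-x_{i,r}).
\end{equation}
A \emph{Hasse--Schmidt derivation} of $\cH$ is an algebra homomorphism $\cH\to\cH[[t]]$. The \emph{Schubert derivation} at the vertex $i$ is the map $D^{(i)}_t=\sum_jD^{(i)}_jt^j$ which multiplies $\cH_d$ by $\prod_{r=1}^{d_i}(1-tx_{i,r})^{-1}$.
\end{definition}

Note that $\deg(a*b)=\deg a+\deg b-\chi(e,f)$. Identify $\bigwedge^kM$ with the symmetric polynomials in $k$ variables by
\[
\ep^{m_1}\wedge\dots\wedge\ep^{m_k}\longmapsto\det\big(x_r^{m_s-1}\big)\Big/\prod_{r<s}(x_s-x_r).
\]
Then $\cH_d=\bigotimes_i\bigwedge^{d_i}M$. For one vertex and no arrows, Laplace expansion shows that $*$ is the wedge product.

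\begin{proposition}\label{leibniz}
Each $D^{(i)}_t$ is a Hasse--Schmidt derivation of $\cH$. It acts on $\bigotimes_i\bigwedge^{d_i}M$ as the Schubert derivation $D_t$ of the $i$-th factor. In particular its matrix is given by Pieri's formula \cite[Thm.~2.4]{Ga}.
\end{proposition}

\begin{proof}
In each term of \eqref{shuffle}, the product $\prod_r(1-tx_{i,r})^{-1}$ splits into a factor for $I$ and a factor for $J$. This gives the first claim. For the second, multiply the $r$-th row of the determinant by $(1-tx_r)^{-1}$. The column $x^{m-1}$ becomes $\sum_jx^{m+j-1}t^j$.
\end{proof}

\begin{para}\label{stab}
Fix $d\neq0$ and a linear form $\theta\colon\ZZ^{Q_0}\to\ZZ$ with $\theta(d)=0$. Following King \cite{King}, a representation whose dimension vector is killed by $\theta$ is \emph{semistable} (resp.\ \emph{stable}) if $\theta\ge0$ (resp.\ $\theta>0$) on all its nonzero proper subrepresentations. Let $X$ be the moduli space of semistable representations of dimension $d$, and $X^{st}$ its smooth open subset of stable points. We assume $X^{st}\neq\emptyset$. The variety $X$ is irreducible, and it is projective if $Q$ is acyclic. Put
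\[
\Sigma=\{f\in\NN^{Q_0}: 0\le f\le d,\ \theta(f)=0\}.
\]
Call $\theta$ \emph{generic} if $\chi(f,f')=\chi(f',f)$ for all $f,f'\in\Sigma$. This holds whenever $\Sigma\subset\mathbb Qd$, hence for all $\theta$ outside finitely many hyperplanes. It also holds for every $\theta$ if $Q$ is symmetric. Call $\theta$ \emph{anticanonical} if $\chi(f,d)-\chi(d,f)=\nu\,\theta(f)$ for all $f$ and some constant $\nu>0$.

A character $f\mapsto\zeta^f=\prod_i\zeta_i^{f_i}\in\CC^*$ of $\ZZ^{Q_0}$ is \emph{admissible} if
\begin{equation}\label{adm}
\zeta^d=1,\qquad \zeta^f\ne(-1)^{\chi(d-f,f)}\quad\text{for all }f\in\Sigma\setminus\{0,d\}.
\end{equation}
Admissible characters exist for generic $\theta$. Indeed, $f\mapsto(-1)^{\chi(d-f,f)}$ is then a character of the lattice spanned by $\Sigma$, trivial on $d$. Extend it to $\ZZ^{Q_0}$ and multiply it by an injective character of $\ZZ^{Q_0}/\ZZ d$. The latter exists because this group has cyclic torsion.

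From now on, except in Example~\ref{sharp}, $\theta$ is generic and $\zeta$ is admissible.
\end{para}

\begin{definition}
Let $K_q\subseteq\cH_d[q]$ be the $\CC[q]$-span of the twisted commutators $a*b-\zeta^fq^{\theta(f)}b*a$ of \eqref{rel}. Choose a linear form $\ell=\sum_in_i\sum_rx_{i,r}$ with $\sum_in_id_i\ne0$, and put
\[
\cC_q=\cH_d[q]\big/\big(K_q+\ell\,\cH_d[q]\big),\qquad \cC_0=\cC_q/q\,\cC_q.
\]
\end{definition}

\begin{proposition}\label{oper}
The operators $D^{(i)}_j$ act on $\cC_q$ and $\cC_0$. The rings $\CC[q][D]$ and $\CC[D]$ which they generate there are commutative, and evaluation at the polynomial $1$ identifies them with $\cC_q$ and $\cC_0$. Up to canonical isomorphism these rings do not depend on $\ell$.
\end{proposition}

\begin{proof}
By Leibniz's rule,
\[
D^{(i)}_t(a*b-c\,b*a)=D^{(i)}_ta*D^{(i)}_tb-c\,D^{(i)}_tb*D^{(i)}_ta
\]
for $c\in\CC[q]$, so $K_q$ is preserved. On $\cH_d$ the $D^{(i)}_j$ are the multiplications by the complete symmetric polynomials, which generate $\cH_d$ under the ordinary product. Hence $K_q$ is an ideal for that product, and the first two assertions follow.

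The operator $\partial=\sum_v\partial/\partial x_v$ is a derivation of $*$, so it also preserves $K_q$. We have $\cH_d[q]=(\ker\partial)[\ell]$, and $\partial\ell$ is a nonzero constant. A $\partial$-stable ideal of this ring is generated by its intersection with $\ker\partial$. Thus $\cC_q=\ker\partial/(K_q\cap\ker\partial)$ for every $\ell$.
\end{proof}

\begin{para}\label{grass}
Let $Q$ consist of $n$ arrows from a vertex $0$ to a vertex $1$, and take $d=(1,k)$, $\theta=(-k,1)$, $\zeta=1$, $\ell=x_{0,1}$. Then $X\cong G_k(\CC^n)$ and $\cH_d/(\ell)=\bigwedge^kM$. In \eqref{rel} one must have $f=(0,j)$, and the relation reads
\[
a\wedge\ep^{m_1+n}\wedge\dots\wedge\ep^{m_j+n}=q^j\,\ep^{m_1}\wedge\dots\wedge\ep^{m_j}\wedge a .
\]
Since $j(k-j)\equiv j(k-1)\pmod 2$, these relations amount to setting $\ep^{m+n}=(-1)^{k-1}q\,\ep^m$. So $\cC_q$ and $\cC_0$, which here are defined over $\ZZ$, are the two modules of \cite[Thm.~2.9]{Ga}, with the same operators. By that theorem $\cC_q$ is the small quantum cohomology ring of $G_k(\CC^n)$.
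\end{para}

We first prove that $\cC_q$ is a flat deformation of $\cC_0$. As in \cite{ES,BCK,GK}, we pass to alternating polynomials, where the commutators turn into toric relations of Batyrev's kind \cite{Ba}. For $J\subseteq\Omega$ of type $f$, write $\theta(J)=\theta(f)$ and
\[
c_J=(-1)^{(d-f)\cdot f}\zeta^f=\prod_i\big((-1)^{d_i-1}\zeta_i\big)^{f_i}.
\]
Call $J$ a \emph{cut} if $\emptyset\ne J\ne\Omega$ and $\theta(J)\ge0$. Let $R$ be the quotient of $\CC[x_v:v\in\Omega][q]$ by $\ell$ and the polynomials
\[
r_J=w^{\inn(J)}-c_J\,q^{\theta(J)}\,w^{\out(J)}\qquad(J\text{ a cut}).
\]
The group $W$ acts on $R$. Put $\Delta=\prod_i\prod_{r<s}(x_{i,s}-x_{i,r})$.

\begin{lemma}\label{alt}
Multiplication by $\Delta$ identifies $\cC_q$ with the alternating part of $R$.
\end{lemma}

\begin{proof}
Let $\Alt=\sum_{\sigma\in W}\operatorname{sgn}(\sigma)\sigma$. The alternating polynomials are the elements of $\Delta\cH_d[q]$. So it suffices to show that the polynomials $\Alt(g\,r_J)$ span $\Delta K_q$.

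After applying an element of $W$, assume that $J$ consists of the last $f_i$ indices over each vertex $i$. Let $I$ be its complement, of type $e$. Then $\Delta=\Delta_I\Delta_J\Delta_{I,J}$, where $\Delta_I,\Delta_J$ are the Vandermonde products of $I$ and $J$. The stabilizer $W'$ of $J$ fixes $r_J$, so we may take $g$ alternating under $W'$. Such $g$ are spanned over $\CC[q]$ by the products $\Delta_I\Delta_J\,a(x_I)b(x_J)$. As $\out(J)=\inn(I)$ and $\Delta_{J,I}=(-1)^{e\cdot f}\Delta_{I,J}$, formula \eqref{shuffle} gives
\[
\Alt\big(\Delta_I\Delta_J\,a(x_I)b(x_J)\,r_J\big)=|W'|\,\Delta\,\big(a*b-\zeta^fq^{\theta(f)}b*a\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{cm}
The ring
\[
A=\CC[y_\rho:\rho\in E][q]\big/\big(y^{\inn(J)}-c_Jq^{\theta(J)}y^{\out(J)}: J\text{ a cut}\big)
\]
is a Cohen--Macaulay domain of dimension $|E|-|\Omega|+2$.
\end{lemma}

\begin{proof}
The quiver $\Gamma$ is connected, for otherwise every representation of dimension $d$ would be decomposable. For $\lambda\in\mathbb R^\Omega$ put $(\nabla\lambda)_\rho=\lambda_{v'}-\lambda_v$, where $\rho\colon v\to v'$, and $\theta(\lambda)=\sum_v\lambda_v\theta(\{v\})$. By connectedness, $\nabla$ embeds $\Lambda=\ZZ^\Omega/\ZZ1_\Omega$ as a direct summand of $\ZZ^E$. Since $\zeta^d=1$, the numbers $c_J$ are the values of a character of $\Lambda$ on the indicator functions $1_J$. Extending this character to $\ZZ^E$ and rescaling the $y_\rho$, we may assume that all $c_J=1$.

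Let $S$ be the image of $\NN^E\times\NN$ in the lattice
\[
L=(\ZZ^E\times\ZZ)\big/\{(\nabla\lambda,-\theta(\lambda)):\lambda\in\Lambda\},
\]
which has rank $|E|-|\Omega|+2$. We claim that the surjection $A\to\CC[S]$ is bijective. Suppose that $(m,j)$ and $(m',j')=(m+\nabla\lambda,\,j-\theta(\lambda))$ both lie in $\NN^E\times\NN$. Normalize $\min\lambda=0$ and write $\lambda=\sum_{k\ge1}1_{J_k}$, where $J_k=\{v:\lambda_v\ge k\}$. In each coordinate, the nonzero entries of the vectors $\nabla1_{J_k}$ have the same sign. So adding any collection of them to $m$ gives a vector between $m$ and $m'$. Add the vectors $(\nabla1_{J_k},-\theta(J_k))$ to $(m,j)$ one at a time, taking first those with $\theta(J_k)\le0$. The path stays in $\NN^E\times\NN$. Each step changes the monomial by a multiple of the binomial of $J_k$ or of its complement. Hence $y^mq^j=y^{m'}q^{j'}$ in $A$, which proves the claim.

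Next, $S$ is saturated in $L$. If a positive multiple of the class of $(m,j)\in\ZZ^E\times\ZZ$ lies in $S$, there is a real $\lambda$ with $m+\nabla\lambda\ge0$ and $\theta(\lambda)\le j$. For $0\le s<1$ put $\lambda^s_v=\lfloor\lambda_v+s\rfloor$. As $m$ is integral, $m+\nabla\lambda^s\ge0$. The mean of $\lambda^s$ over $s$ is $\lambda$, so $\theta(\lambda^s)\le j$ for some $s$. Thus the class of $(m,j)$ lies in $S$. Hochster's theorem \cite{Ho}, that normal affine semigroup rings are Cohen--Macaulay, completes the proof.
\end{proof}

\begin{proposition}\label{flat}
Multiplication by $q$ is injective on $\cC_q$.
\end{proposition}

\begin{proof}
We first show that $R/qR$ has no complex point other than $x=0$. Let $x$ be a point whose coordinates are not all equal. Let $J_1,\dots,J_p$, $p\ge2$, be the classes of indices with equal coordinates, and $f^1,\dots,f^p$ their types. All $w^{\inn(J_k)}$ and $w^{\out(J_k)}$ are nonzero at $x$. If $\theta(f^k)>0$, this contradicts $r_{J_k}=0$ at $q=0$. Since $\sum_k\theta(f^k)=0$, all $f^k$ lie in $\Sigma$.

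The number of arrows from $J_k$ to $J_l$ is $f^k\cdot f^l-\chi(f^k,f^l)$, which is symmetric in $k,l$ by genericity. With $f=f^1$ and $e=d-f$, it follows that
\[
w^{\inn(J_1)}=(-1)^{e\cdot f-\chi(e,f)}\,w^{\out(J_1)}\quad\text{at }x.
\]
So $r_{J_1}=0$ forces $\zeta^f=(-1)^{\chi(e,f)}$, contrary to \eqref{adm}. Hence all coordinates of $x$ are equal, and $\ell=0$ gives $x=0$.

As $\Gamma$ is connected, $y_\rho\mapsto w_\rho$ maps $\CC[y]$ onto $\CC[x]/(\ell)$. Its kernel is generated by $N=|E|-|\Omega|+1$ linear forms $l_1,\dots,l_N$, and $R=A/(l_1,\dots,l_N)$. If $R/qR=0$, then $q$ is a unit of $R$. Otherwise $l_1,\dots,l_N,q$ is a system of parameters in the local ring of $A$ at the origin, hence a regular sequence there by Lemma~\ref{cm}. The kernel of $q$ on $R$ is an $R/qR$-module, so it is supported at the origin, and therefore vanishes. Now apply Lemma~\ref{alt}.
\end{proof}

\begin{para}\label{facts}
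To identify $\cC_0$ we use two published results. For $e\in\Sigma$, let $\fX_e$ be the stack of semistable representations of dimension $e$, let $p\colon\fX_e\to X_e$ be the map to the moduli space, and put $\cA_e=H^*(\fX_e)$. Read the $x_{i,r}$ as the Chern roots of the universal bundles, and put $u=\sum_{i,r}x_{i,r}$. Only dimension vectors $\le d$ will occur, and statements about $\cA=\bigoplus\cA_e$ refer to these degrees.

\medskip\noindent
(A) (\cite[Thm.~2]{KS}, \cite[Thms.~5.1 and 8.1]{FR}.) \emph{The map $\cH_e\to\cA_e$ is surjective. Its kernel is spanned by the products $a*b$ with $b\in\cH_f$ and $\theta(f)>0$. The shuffle product descends to the Hall product of $\cA$, which is a pushforward from the stack of short exact sequences.}

\medskip
For $e\ne0$, let $IC_e$ be the intersection complex of $X_e$, normalized to be the constant sheaf in degree $0$ on $X_e^{st}$. Put $IC_e=0$ if $X^{st}_e$ is empty.

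\medskip\noindent
(B) (\cite[Thms.~A and C, \S\S5--6]{DM} for the zero potential, building on \cite{MR}.) \emph{If $X_e^{st}\neq\emptyset$, the lowest perverse truncation of $Rp_*\CC$ is a morphism $\iota\colon IC_e\to Rp_*\CC$ which over $X_e^{st}$ is the unit $\CC\to Rp_*\CC$. The map}
\[
\mathbb H^*(X_e,IC_e)\otimes\CC[u]\to\cA_e,\qquad \alpha\otimes u^j\mapsto u^j\cup\iota\alpha,
\]
\emph{is injective; let $\fg_e$ be its image. The perverse filtration $P$ of $\cA$ is increasing, exhaustive, multiplicative, and bounded below on each $\cA_e$. The algebra $\gr\cA$ is generated by the spaces $\gr\fg_e$, subject only to the relations $a*b=(-1)^{\chi(e,f)}b*a$ for $a,b$ of dimension vectors $e,f$.}

\medskip
In \cite{DM} this last sign is absorbed in a twisted symmetry, and $\chi$ is required to be symmetric on all dimension vectors of the given slope. To meet that requirement, replace $\theta$ by a nearby real form whose rational zeros are exactly the span of $\Sigma$. This changes no sign $\theta(f)$ with $0\le f\le d$, and so changes none of the objects above.
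\end{para}

The next lemma is the key step. Products of elements of $\cA$ can have nonzero sums lying in $\fg_d$, but twisted commutators cannot.

\begin{lemma}\label{key}
Let $K\subseteq\cA_d$ be spanned by the elements $a*b-\zeta^fb*a$, with $a\in\cA_e$, $b\in\cA_f$, $e+f=d$ and $e,f\in\Sigma\setminus\{0\}$. Then $\cA_d=\fg_d\oplus K$.
\end{lemma}

\begin{proof}
Omit the sign $*$. For $a,b$ of dimension vectors $e,f\in\Sigma$, write
\[
s(a,b)=(-1)^{\chi(e,f)},\qquad \zeta^b=\zeta^f,\qquad \omega_b=(-1)^{\chi(d-f,f)}\zeta^f.
\]
By \eqref{adm}, $\omega_b\ne1$ if $f\neq0,d$. For $\cB=\cA$ or $\gr\cA$, put $T(\cB)=\bigoplus\cB_e\otimes\cB_f$, summed over the pairs $(e,f)$ of the statement, and define
\[
\beta\colon T(\cB)\to\cB_d,\qquad \beta(a\otimes b)=ab-\zeta^b\,ba .
\]
Let $Z(\cB)\subseteq T(\cB)$ be spanned by the elements
\begin{equation}\label{cycles}
a\otimes b+\zeta^b\,b\otimes a,\qquad\qquad a\otimes bc-ab\otimes c-\zeta^c\,ca\otimes b,
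\end{equation}
where the factors have nonzero dimension vectors with sum $d$. Associativity and $\zeta^d=1$ give $Z(\cB)\subseteq\ker\beta$. In $\gr\cA$ one has
\begin{equation}\label{symbol}
\beta(a\otimes b)=(1-\omega_b)\,ab.
\end{equation}

\emph{Step 1: $\ker\beta=Z(\gr\cA)$ in $T(\gr\cA)$.} Choose homogeneous bases of the spaces $\gr\fg_e$, and call their elements generators. Then $\gr\cA$, $T$, $Z$ and $\beta$ are graded by multisets $\mu$ of generators, and we may fix $\mu$. Work modulo $Z$. By the second element of \eqref{cycles} and induction on the length of the right factor, the part of degree $\mu$ is spanned by elements $z_g=a_g\otimes g$, one for each generator $g\in\mu$. Here $a_g$ is a product of the remaining members of $\mu$.

Take two members $g,h$ of $\mu$, possibly two copies of one generator, and let $a$ be a product of the others. If there are others, \eqref{cycles} gives
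\[
a\otimes hg\equiv ah\otimes g+\zeta^gs(g,a)\,ag\otimes h,\qquad
a\otimes gh\equiv ag\otimes h+\zeta^hs(h,a)\,ah\otimes g.
\]
Since $hg=s(g,h)\,gh$, we obtain
\begin{equation}\label{prop}
(1-\omega_h)\,ah\otimes g\equiv s(g,h)(1-\omega_g)\,ag\otimes h .
\end{equation}
If there are no others, \eqref{prop} holds with $a=1$, by the first element of \eqref{cycles} and $\zeta^g\zeta^h=1$. Hence any two $z_g$ agree modulo $Z$ up to a nonzero scalar. If the product of all members of $\mu$ is nonzero, then $\beta(z_g)\ne0$ by \eqref{symbol}. If it is zero, then $\mu$ contains two copies of a generator $g$ with $s(g,g)=-1$, and \eqref{prop} with $h=g$ gives $z_g\equiv0$. In both cases $\beta$ is injective on $T/Z$ in degree $\mu$.

\emph{Step 2: $\fg_d+K=\cA_d$.} By (B) and \eqref{symbol}, $\gr\cA_d=\gr\fg_d\oplus\beta(T(\gr\cA))$. Lifting this gives $P_j\cA_d\subseteq\fg_d+K+P_{j-1}\cA_d$. Now use induction on $j$.

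\emph{Step 3: $\fg_d\cap K=0$.} Give $T(\cA)$ the tensor product filtration, and let $\gamma=\beta(z)\in\fg_d$ with $z\in P_jT(\cA)$. The class of $\gamma$ in $\gr_j\cA_d$ lies in both summands of Step~2, so it vanishes. By Step~1, the class of $z$ in $\gr_jT(\cA)$ is a combination of elements \eqref{cycles} of filtration degree $j$. Lift their factors to $\cA$, and subtract the resulting element of $Z(\cA)$ from $z$. This does not change $\beta(z)$ and puts $z$ in $P_{j-1}T(\cA)$. The filtration is bounded below, so $\gamma=0$.
\end{proof}

\begin{theorem}\label{main}
Let $Q$ be any quiver, $d$ a dimension vector, $\theta$ a generic stability with $X^{st}\ne\emptyset$, and $\zeta$ an admissible character.
\begin{enumerate}
\item The map $\iota$ identifies $IH^*(X)$ with the commutative ring $\CC[D]$ of operators on $\cC_0$, where $D^{(i)}_j$ has cohomological degree $2j$. The resulting product on $IH^*(X)$ has the following properties.
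\begin{enumerate}
\item It makes $IH^*(X)$ an $H^*(X)$-algebra, for the usual module structure and with unit the usual class $1$.
\item The restriction $IH^*(X)\to H^*(X^{st})$ is a ring homomorphism.
\item If $Q$ is acyclic and $\alpha,\alpha'$ have complementary degrees, then $\alpha\alpha'=\langle\alpha,\alpha'\rangle[pt]$, where $\langle\ ,\ \rangle$ is the intersection pairing.
\end{enumerate}
\item The ring $\CC[q][D]$ of operators on $\cC_q$ is a flat deformation of this ring: its $q$-adic completion is free over $\CC[[q]]$ of rank $\dim IH^*(X)$. If $\theta$ is anticanonical, then $\CC[q][D]$ itself is graded and free over $\CC[q]$ of that rank. If moreover $Q$ is acyclic, it is a Frobenius $\CC[q]$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{oper} we may replace the operator rings by $\cC_0$ and $\cC_q$, and take $\ell=u$. At $q=0$, the relations \eqref{rel} with $\theta(f)>0$ span the kernel described in (A). Hence $\cC_0=\cA_d/(K+u\cA_d)$, and $K$ is an ideal for the cup product. The decomposition of Lemma~\ref{key} is therefore one of $\CC[u]$-modules, and
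\[
\cC_0\cong\fg_d/u\,\fg_d\cong IH^*(X).
\]

Property (a) holds because $\iota$, being induced by a morphism of complexes on $X$, is $H^*(X)$-linear, and $\iota(1)=1$.

For (b), restrict to the stable substack. It is a $\CC^*$-gerbe over $X^{st}$, with cohomology $H^*(X^{st})[u]$ by the Leray--Hirsch theorem. Hall products are supported on strictly semistable representations, so $K$ restricts to zero. This gives a ring homomorphism $\cC_0\to H^*(X^{st})$. By (B) it sends $\iota\alpha$ to $\alpha|_{X^{st}}$.

For (c) we prove the identity already in $\cA_d$; compare Kiem \cite{Kiem}. Put $n=\dim X$ and $IC=IC_d$. On a stratum of $X\setminus X^{st}$ of codimension $c$ in $X$, the stalks of $IC$ lie in degrees $\le c-1$, so those of $IC\otimes IC$ lie in degrees $\le2c-2$. Thus $\mathbb H^j(X\setminus X^{st},IC\otimes IC)=0$ for $j\ge2n-1$, and
\[
\CC[pt]=H^{2n}_c(X^{st})\longrightarrow\mathbb H^{2n}(X,IC\otimes IC)
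\]
is bijective. So $\alpha\otimes\alpha'=\lambda[pt]$ for a scalar $\lambda$. The intersection pairing is induced by a morphism from $IC\otimes IC$ to the shifted dualizing complex which is the identity on $X^{st}$. Hence $\lambda=\langle\alpha,\alpha'\rangle$. Applying the composite
\[
IC\otimes IC\to Rp_*\CC\otimes Rp_*\CC\to Rp_*\CC
\]
gives $\iota\alpha\cup\iota\alpha'=\langle\alpha,\alpha'\rangle\,\iota[pt]$.

For part 2, Proposition~\ref{flat} shows that lifts of a basis of $\cC_0$ form a basis of $\cC_q/q^m\cC_q$ over $\CC[q]/(q^m)$, for every $m$. If $\theta$ is anticanonical, the relations \eqref{rel} are homogeneous for $\deg q=\nu>0$. Homogeneous lifts then form a $\CC[q]$-basis of $\cC_q$. If $Q$ is also acyclic, pair two elements by taking the coefficient of the top basis element in their product. The Gram determinant is homogeneous, and nonzero at $q=0$ by (c). It is therefore a nonzero constant.
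\end{proof}

In the situation of \ref{grass}, the map $\iota$ is pullback from the smooth variety $X$, and part~1 is Gatto's isomorphism $\sigma_j\mapsto D_j$, with complex coefficients. More generally, let $Q$ be acyclic with a unique source $0$, let $d_0=1$ and $\ell=x_{0,1}$, and let $\theta$ have coefficients $\theta_i>0$ for $i\ne0$. Then $X$ is a quiver flag variety. Here $\Sigma=\{0,d\}$, so every $\zeta$ with $\zeta^d=1$ is admissible.

\begin{corollary}\label{flags}
If $X$ is a Fano quiver flag variety in the sense of \cite{GK}, for instance a partial flag variety of type A, then $\CC[q][D]$ is its small quantum cohomology ring at $q_i=\zeta_iq^{\theta_i}$.
\end{corollary}

\begin{proof}
Gu and Kalashnikov \cite{GK} prove that $QH^*(X)$ is the quotient of $(\cH_d/(\ell))[q_i:i\ne0]$ by those $F$ for which $\Delta F$ lies in the ideal generated by
\[
w^{\inn(\{v\})}-(-1)^{d_i-1}q_i\,w^{\out(\{v\})},\qquad v=(i,r),\ i\neq0.
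\]
These specialize to the $r_{\{v\}}$. By Lemma~\ref{alt}, the specialization of $QH^*(X)$ maps onto $\cC_q$. The former is a free $\CC[q]$-module of rank $\dim H^*(X)$. The latter has the same rank by Theorem~\ref{main}, so the kernel is zero.
\end{proof}

Equivariant parameters can be included. Let $\TT$ be the torus which rescales the arrows $a$ of $Q$, with $H^*_\TT(pt)=\CC[z]=\CC[z_a]$. Define $\cC^\TT_q$ and $\cC_0^\TT$ over $\CC[z]$ as before, with $\ell=u$, replacing $w_\rho$ by $w_\rho+z_a$ for $\rho$ lying over $a$.

\begin{corollary}
The ring $\cC^\TT_0$ is isomorphic to $IH^*_\TT(X)$ as a graded $\CC[z]$-module. If $\theta$ is anticanonical, then $\cC_q^\TT$ is free over $\CC[z,q]$.
\end{corollary}

\begin{proof}
Lemma~\ref{alt} is unchanged. In the notation of Proposition~\ref{flat}, the forms $l_j(y_\rho-z_a)$, together with $q$ and the $z_a$, are a system of parameters of the Cohen--Macaulay ring $A[z]$ at the origin. Hence the graded module $\cC_0^\TT$ is free over $\CC[z]$, and in the anticanonical case $\cC_q^\TT$ is free over $\CC[z,q]$.

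By (A) and (B), $H^*(\fX_d)$ and $IH^*(X)$ lie in even degrees, so their equivariant versions are free over $\CC[z]$. Nakayama's lemma then gives the equivariant form of the presentation in (A). The perverse truncation $\iota$ exists equivariantly. It yields a map $IH^*_\TT(X)\to\cC^\TT_0$ of graded free modules, which is bijective modulo the $z_a$ and hence bijective.
\end{proof}

One would like Theorem~\ref{main} for every $\theta$, perhaps with other relations. No such extension exists.

\begin{example}\label{sharp}
Let $Q$ be the quiver $1\rightrightarrows2\rightrightarrows3\rightrightarrows4$ with one more arrow $1\to4$. Take $d=(1,1,1,1)$ and $\theta=(-1,0,0,1)$, which is not generic. The nine paths from $1$ to $4$ embed $X$ in $\PP^8$ as the cone over the Segre variety $(\PP^1)^3$. The stable locus is the complement of the vertex, so
\[
H^*(X^{st})=\CC[h_1,h_2,h_3]/(h_1^2,h_2^2,h_3^2),
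\]
and the hyperplane class $H$ restricts to $h_1+h_2+h_3$. Since $X$ is a fourfold with an isolated singularity, $IH^j(X)\to H^j(X^{st})$ is bijective for $j=2$ and injective for $j=4$. In a commutative graded ring structure on $IH^*(X)$ satisfying (b), we would thus have $h_i^2=0$, and so $(h_1+h_2+h_3)^4=0$. But (a) requires $H^4=6[pt]\ne0$. No such structure satisfies both (a) and (b).
\end{example}

We finish with the computation announced in the Introduction.

\begin{example}\label{quadrics}
Let $Q$ have four arrows $1\to2$, and take $d=(2,2)$ and $\theta=(-1,1)$. The only proper nonzero element of $\Sigma$ is $f=(1,1)$, with $\chi(f,f)=-2$. So $(\zeta_1,\zeta_2)=(-1,1)$ is admissible. Take $\ell=x_{1,1}+x_{1,2}$, and write the variables as $\pm\xi$ at the vertex $1$ and $h\pm\eta$ at the vertex $2$. Up to $W$, the polynomials $r_J$ of types $(1,1)$, $(0,1)$, $(1,2)$ are
\[
(h+\xi+\eta)^4+(h-\xi-\eta)^4,\qquad \big((h+\eta)^2-\xi^2\big)^4+q,\qquad\big((h+\xi)^2-\eta^2\big)^4-q.
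\]
The one of type $(0,2)$ is a consequence of those of type $(0,1)$. By Lemma~\ref{alt}, the relations of $\cC_q$ are their coefficients in the basis $1,\xi,\eta,\xi\eta$ over $\CC[h,\xi^2,\eta^2,q]$.

The first polynomial gives $\xi^2+\eta^2=-3h^2$, that is $D_2^{(1)}+D_2^{(2)}=0$, and $\xi^2\eta^2=2h^4$. With $\delta=\xi^2-\eta^2$, these leave the reduced ring $\CC[h,\delta,q]/(\delta^2-h^4)$. Evaluating on its two branches $\delta=\pm h^2$ shows that the other two polynomials become $\pm(64\delta h^6+q)$. Hence
\[
\CC[q][D]=\CC[h,\delta,q]\big/\big(\delta^2-h^4,\ 64\,\delta h^6+q\big),\qquad h=\tfrac12D^{(2)}_1,\quad \delta=2D_2^{(1)}+3h^2.
\]
This ring is free of rank $16$ over $\CC[q]$, and at $q=0$ it is $IH^*(X)$.
\end{example}

\end{document}
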